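\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\two}{\mathbf{2}}

\title{Coherence for finite limits in bicategories beyond the flexible case}
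\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Power proved that a bicategory with finite bilimits is biequivalent to a $2$-category with finite flexible limits. We show that it is also biequivalent to a $2$-category with all non-empty finite conical limits, including strict pullbacks and equalisers. We further show that Power's theorem remains true when limits over finite Ore categories, such as strict fixed points of finite group actions, are added to the flexible ones. Two counterexamples prove that neither a terminal object nor cotensors with $\two$ can be added to the first result, and that no further conical shape can be added to the second. In particular, the word `flexible' cannot be dropped from Power's theorem. Together these results classify the strictifiable classes of finite conical limits that contain binary products, with or without cotensors.
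\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Two notions of limit are in use in a $2$-category. A limit in the sense of $\Cat$-enriched category theory represents cones up to isomorphism, while a bilimit represents pseudo-cones up to equivalence. The first is easier to calculate with, but only the second is invariant under biequivalence. Bird, Kelly, Power and Street \cite{BKPS} isolated a class of strict limits which are always bilimits. These are the \emph{flexible} limits, generated by products, inserters, equifiers and splittings of idempotents. They observed that many $2$-categories of structured categories have all flexible limits and yet lack equalisers. Power \cite{Power} then proved that every small bicategory with finite bilimits is biequivalent to a $2$-category with finite flexible limits.

\medskip
\noindent Power's theorem is silent about strict pullbacks and equalisers. Its proof takes place in a $2$-category of pseudofunctors and pseudonatural transformations, where these limits are generally missing. Their absence from one model says nothing about other models of the same bicategory, and so the following problem remains. Call a class of weights \emph{strictifiable} if every small bicategory with finite bilimits is biequivalent to a $2$-category having strict limits for all weights in the class.

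\begin{quote}
Is the class of all finite weights strictifiable? If it is not, which non-flexible limits can be strictified, and in which combinations?
\end{quote}

\noindent We answer the first question, and we answer the second for conical limits in the presence of binary products, with or without cotensors. Finite limits are generated by binary products, equalisers, a terminal object and cotensors with the arrow category $\two$. Power's theorem provides all of these except equalisers. It turns out that equalisers can be provided as well, at the price of giving up both of the last two. We know of no earlier result which settles either question.

\medskip
\noindent Our positive results rest on the principle that weak maps are represented by strict maps out of a sufficiently free object. This principle goes back to the pseudomorphism classifiers of \cite{BKP}, which were identified with cofibrant replacements in \cite{Lack}. We apply it to the whole bicategory, rebuilding its $1$-cells so that they satisfy as few equations as possible while leaving its $2$-cells alone. Our first construction freely adjoins operations, much as chosen fillers are adjoined to form algebraically fibrant objects in \cite{Nikolaus, BourkeHenry}. It differs in that the operations must be added in infinitely many rounds, since each round creates new strict limits and these need new maps out of them. Our second construction labels each $1$-cell by a matrix, in such a way that idempotents and automorphisms are forced to have a simple form.

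\subsection{Main results}

A category is \emph{Ore} if each cospan in it can be completed to a commutative square. Groups, the free idempotent and the empty category are Ore, while the shapes for pullbacks and equalisers are not. Let $\B$ be a small bicategory with finite bilimits.

\begin{enumerate}
\item Section \ref{Section conical} shows that $\B$ is biequivalent to a $2$-category with all non-empty finite conical limits (Theorem \ref{conical theorem}).
\item Section \ref{Section Ore} shows that $\B$ is biequivalent to a $2$-category with finite flexible limits and limits over all finite Ore categories (Theorem \ref{Ore theorem}). This strengthens Power's theorem.
\item Section \ref{Section counterexamples} gives two counterexamples.
\begin{itemize}
\item In Theorem \ref{terminal obstruction}, no model of $\B$ has both a terminal object and equalisers.
\item In Theorem \ref{cotensor obstruction}, no model of $\B$ has binary products, inserters and kernel pairs.
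\end{itemize}
\item These results are combined in Theorem \ref{classification}. Let $\Phi$ be a class of finite categories containing the discrete category with two objects.
\begin{itemize}
\item Limits with shapes in $\Phi$ are strictifiable if and only if all members of $\Phi$ are non-empty or all members of $\Phi$ are Ore.
\item They are strictifiable together with cotensors with $\two$ if and only if all members of $\Phi$ are Ore.
\end{itemize}
\end{enumerate}

\begin{remark}
Unless qualified, \emph{limit} means strict $\Cat$-enriched limit, with both its one-dimensional and its two-dimensional universal property \cite{Kelly}. We do not ask that such a limit be a bilimit, since strict pullbacks fail to be bilimits already in $\Cat$. A weight $W\colon \A\to\Cat$ is \emph{finite} if $\A$ has finitely many $2$-cells and each $Wa$ is a finite category. By \emph{finite flexible limits} we mean finite products, inserters, equifiers and splittings of idempotents, together with the limits built from them. Large bicategories are treated by enlarging the universe, and all results have duals for colimits.
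\end{remark}

\section{Background}

\noindent This section lists the results that we quote, and draws from them three lemmas used throughout the paper.

\subsection{Yoneda and Power's theorem}

A \emph{presheaf} on a small $2$-category $\B$ is a $2$-functor $\B^\op\to\Cat$. We write $[\B^\op,\Cat]$ for the $2$-category of presheaves, $2$-natural transformations and modifications. We write $\Ps(\B)$ for its analogue with pseudonatural transformations.

\begin{theorem}\label{quoted}
\hspace{1mm}
\begin{enumerate}
\item Every small bicategory is biequivalent to a small $2$-category $\B$. The Yoneda embedding $\B\to\Ps(\B)$ is an equivalence on hom-categories and preserves bilimits. Every pseudonatural transformation out of a representable is isomorphic to a $2$-natural one.
\item A pseudonatural transformation whose components are equivalences is an equivalence in $\Ps(\B)$.
\item Products, inserters, iso-inserters, equifiers and splittings of idempotents are bilimits.
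\item Every small bicategory with finite bilimits is biequivalent to a small $2$-category with finite flexible limits.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Street} for part (1), Section 3 of \cite{Bourke} for part (2), \cite{BKPS} for part (3) and \cite{Power} for part (4).
\end{proof}

\subsection{Birepresentable presheaves and retracts}

A presheaf is \emph{birepresentable} if it is equivalent in $\Ps(\B)$ to a representable. By Theorem \ref{quoted} part (1), the full sub-$2$-category $\widehat{\B}\subseteq\Ps(\B)$ on these presheaves is biequivalent to $\B$.

\begin{lemma}\label{birepresentables}
Let $\B$ be a small $2$-category with finite bilimits. Then birepresentable presheaves are closed under finite products, under iso-inserters of pseudonatural transformations, and under retracts in $[\B^\op,\Cat]$.
\end{lemma}

\begin{proof}
The iso-inserter of pseudonatural transformations $f,g\colon P\to Q$ has value at $Y$ the category of pairs $(x,\theta\colon f_Yx\cong g_Yx)$. Restriction along a $1$-cell of $\B$ is defined using the pseudonaturality constraints of $f$ and $g$, and is strictly functorial. Thus all three constructions are computed pointwise. By Theorem \ref{quoted} part (3), each is the bilimit in $\Ps(\B)$ of a finite diagram in $\widehat{\B}$. Such bilimits exist in $\B$ and are preserved by the Yoneda embedding.
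\end{proof}

\begin{lemma}\label{Cauchy}
Let $\K$ be a $2$-category with finite bilimits, and let $\overline{\K}$ be the full sub-$2$-category of $[\K^\op,\Cat]$ on the retracts of representables.
\begin{enumerate}
\item The embedding $\K\to\overline{\K}$ is a biequivalence.
\item If $\K$ has a terminal object, binary products, or cotensors with $\two$, then so does $\overline{\K}$.
\item If the equaliser in $[\K^\op,\Cat]$ of every parallel pair in $\K$ belongs to $\overline{\K}$, then $\overline{\K}$ has equalisers.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), the embedding is invertible on hom-categories. Given $P\in\overline{\K}$, Lemma \ref{birepresentables} provides a pointwise equivalence $w\colon\K(-,S)\to P$, which we may take to be $2$-natural. The functor $\overline{\K}(Q,w)$ is an equivalence when $Q$ is representable, and hence also when $Q$ is a retract of a representable. So $w$ is an equivalence in $\overline{\K}$.

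For parts (2) and (3), an object, a pair of objects or a parallel pair in $\overline{\K}$ is a retract of a diagram of the same kind in $\K$. Its limit in $[\K^\op,\Cat]$ is therefore a retract of the limit of that diagram.
\end{proof}

\subsection{Discrete isofibrations}

A $1$-cell $p\colon X\to A$ is a \emph{discrete isofibration} if every isomorphism $px\cong a$ lifts to a unique isomorphism with domain $x$, for all $x\colon Z\to X$. Equivalently, such lifts exist, and an invertible $2$-cell $\beta$ is an identity whenever $p\beta$ is one. The following facts are standard; compare \cite{JoyalStreet}.

\begin{lemma}\label{isofibrations}
Let $\B$ be a $2$-category with finite flexible limits, and let $p\colon X\to A$ be a discrete isofibration in $\B$.
\begin{enumerate}
\item Discrete isofibrations are closed under composition and finite products. They include the projections from inserters, iso-inserters and equifiers.
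\item The pullback of $p$ along any $f\colon Y\to A$ exists and is a discrete isofibration.
\item If $u,v\colon Y\to X$ satisfy $pu=pv$, then their equaliser exists and is a discrete isofibration into $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the last assertion of part (2) may be checked in $\Cat$, where they are immediate. For part (2), form the object of triples $(y,x,\theta\colon px\cong fy)$ as an iso-inserter. Lift $\theta$ to $x\cong x'$. By uniqueness of lifts, $(y,x,\theta)\mapsto(y,x',1)$ defines an idempotent on this object, and its splitting is the pullback. For part (3), insert an isomorphism $\xi\colon uy\cong vy$ and then impose $p\xi=1$ by an equifier. This equation holds precisely when $\xi$ is an identity, so the result is the equaliser.
\end{proof}

\section{Strictifying non-empty conical limits}\label{Section conical}

\noindent Throughout this section $\B$ is a small $2$-category with finite bilimits. Subsection \ref{Subsection tower} defines a tower of categories of algebras, and assigns to each algebra a presheaf of `weak points' on $\B$. Subsection \ref{Subsection presentations} computes these presheaves from presentations. Subsection \ref{Subsection finite algebras} shows that the finitely presented non-empty algebras, with their homomorphisms reversed, form the required model of $\B$.

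\subsection{A tower of algebraic theories}\label{Subsection tower}

\begin{definition}\label{tower}
We define by induction a locally finitely presentable category $\A_n$ of \emph{$n$-algebras}, and a functor $F_n$ from $\A_n^\op$ to the category of presheaves on $\B$ and $2$-natural transformations. We write $h^*$ for $F_n(h)$.
\begin{itemize}
\item A $0$-algebra is a family of sets $M=(M_b)_{b\in\B}$, and $F_0M=\prod_{b}\prod_{m\in M_b}\B(-,b)$.
\item Choose a set of representatives for the non-empty finitely presentable $n$-algebras. An \emph{operation of level $n$} is a triple $\varphi=(P,Q,f)$, where $P$ and $Q$ are representatives and $f\colon F_nP\to F_nQ$ is a pseudonatural transformation.
\item An $(n+1)$-algebra is an $n$-algebra $M$ with a function $\varphi\colon\A_n(P,M)\to\A_n(Q,M)$ for each operation $\varphi=(P,Q,f)$ of level $n$. Homomorphisms commute with these functions.
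\item An object of $F_{n+1}M(Y)$ is an object $x\in F_nM(Y)$ together with an isomorphism
\[\theta_{\varphi,a}\colon f_Y(a^*x)\cong \varphi(a)^*x\]
for each operation $\varphi=(P,Q,f)$ of level $n$ and each $a\in\A_n(P,M)$. A morphism is a morphism of $F_nM(Y)$ commuting with these isomorphisms. For a homomorphism $h$ we put $h^*(x,\theta)=(h^*x,(\theta_{\varphi,ha})_{\varphi,a})$.
\end{itemize}
\end{definition}

\noindent Here `non-empty' and `injective' refer to underlying families of sets, on which homomorphisms are determined. The presheaf $F_{n+1}M$ is the joint iso-inserter of the pairs $fa^*,\varphi(a)^*\colon F_nM\to F_nQ$. In particular, its projection to $F_nM$ is $2$-natural and each $\theta_{\varphi,a}$ is an invertible modification.

An $(n+1)$-algebra is an algebra for the finitary endofunctor $M\mapsto\sum_{\varphi}\A_n(P,M)\cdot Q$ of $\A_n$. Hence $\A_{n+1}$ is locally finitely presentable, and its forgetful functor to $\A_n$ is a finitary right adjoint \cite[2.75]{AR}. Since every $P$ is non-empty, the initial $n$-algebra is empty for all $n$.

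An \emph{$\omega$-algebra} is a family of sets with compatible $n$-algebra structures for all $n$. These form a category $\A_\omega$, on which we put $F_\omega M=\lim_nF_nM$. Lemma \ref{fully faithful} will provide the two-dimensional universal property of our limits.

\begin{lemma}\label{fully faithful}
Let $n\leq\omega$, and let $N$ be the colimit of a diagram $(N_j)$ in $\A_n$. Then the comparison $F_nN\to\lim_jF_nN_j$ to the strict limit is pointwise fully faithful.
\end{lemma}

\begin{proof}
Fix $Y\in\B$ and $x,x'\in F_nN(Y)$. We construct a homomorphism $\pi\colon\widetilde N\to N$ with the following property. Naturally in $h\colon M\to N$, lifts of $h$ through $\pi$ are in bijection with morphisms $h^*x\to h^*x'$ in $F_nM(Y)$. The lemma follows, since sections of $\pi$ correspond to compatible families of lifts of the maps $N_j\to N$.

For $n=0$, let the elements of $\widetilde N$ over $m$ be the $2$-cells $x_m\Rightarrow x'_m$. Now let $N$ be an $(n+1)$-algebra with points $(x,\theta)$ and $(x',\theta')$, and suppose that $\widetilde N$ has been constructed as an $n$-algebra. For an operation $\varphi=(P,Q,f)$, a homomorphism $P\to\widetilde N$ is a pair of $a\colon P\to N$ and $\xi\colon a^*x\to a^*x'$. Define $\varphi$ on this pair to be
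\[\bigl(\varphi(a),\ \theta'_{\varphi,a}\circ f_Y(\xi)\circ\theta_{\varphi,a}^{-1}\bigr).\]
Then $\pi$ is a homomorphism of $(n+1)$-algebras. A lift of $h\in\A_{n+1}(M,N)$ commutes with the operations exactly when the corresponding morphism $h^*x\to h^*x'$ commutes with the isomorphisms $\theta$ and $\theta'$. This completes the induction. For $n=\omega$, give $\widetilde N$ all of these structures at once.
\end{proof}

\subsection{Presentations}\label{Subsection presentations}

We call a $2$-natural transformation a \emph{trivial fibration} if its components are surjective on objects and fully faithful. Trivial fibrations are closed under composition and pullback. The projection from the limit of a tower of trivial fibrations to its first term is again a trivial fibration.

\begin{definition}
A \emph{presentation} of level $n$ is an $n$-algebra $M$ together with a set $S$ of triples $(\varphi,a,b)$. Here $\varphi=(P,Q,f)$ is an operation of level $n$, and $a\colon P\to M$ and $b\colon Q\to M$ are homomorphisms.
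\begin{enumerate}
\item $L(M,S)$ is the universal $(n+1)$-algebra with a homomorphism of $n$-algebras $\eta\colon M\to L(M,S)$ satisfying $\varphi(\eta a)=\eta b$ for all $(\varphi,a,b)\in S$.
\item $F(M,S)$ is the joint iso-inserter of the pairs $fa^*,b^*\colon F_nM\to F_nQ$, indexed by $S$. Restriction along $\eta$ gives a map $F_{n+1}L(M,S)\to F(M,S)$.
\item The presentation is \emph{reduced} if each pair $(\varphi,a)$ occurs in at most one triple of $S$. It is \emph{finite} if $M$ is finitely presentable and $S$ is finite.
\end{enumerate}
\end{definition}

\begin{proposition}\label{presentations}
The following hold for every finite $n$.
\begin{enumerate}
\item $F_n$ sends the union of an $\omega$-chain of injective homomorphisms to the limit of the corresponding tower.
\item The coprojections into a coproduct $\sum_iM_i$ in $\A_n$ are injective and have disjoint images.
\item The map $F_n(\sum_iM_i)\to\prod_iF_nM_i$ is a trivial fibration.
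\item If $(M,S)$ is a reduced presentation of level $n$, then $\eta$ is injective and $F_{n+1}L(M,S)\to F(M,S)$ is a trivial fibration.
\item If $N$ is a non-empty finitely presentable $n$-algebra, then $F_nN$ is birepresentable.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is clear for $n=0$. It passes from $n$ to $n+1$ because a homomorphism from a finitely presentable $P$ into the union factors uniquely through every sufficiently late term of the chain. Parts (2), (3) and (5) are also clear for $n=0$, using Lemma \ref{birepresentables} for the last. We assume these three parts for $n$, deduce part (4) for $n$, and then prove them for $n+1$.

\medskip
\noindent For part (4), let $T$ be the set of pairs $t=(\varphi_t,a_t\colon P_t\to M)$ which do not occur in $S$. Put $M'=M+\sum_{t\in T}Q_t$, with coprojections $j$ and $j_t$, and put
\[S'=\{(\varphi,ja,jb):(\varphi,a,b)\in S\}\cup\{(\varphi_t,ja_t,j_t):t\in T\}.\]
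Then $(M',S')$ presents the same algebra as $(M,S)$. It is reduced, because $j$ is injective by part (2).

Let $H$ be the presheaf whose objects consist of an object $(x,\theta)$ of $F(M,S)$ and, for each $t\in T$, an object $q_t$ of $F_nQ_t$ with an isomorphism $f_t(a_t^*x)\cong q_t$. The projection $H\to F(M,S)$ is a trivial fibration. The map $F(M',S')\to H$ is a pullback of $F_nM'\to F_nM\times\prod_tF_nQ_t$, so it is a trivial fibration by part (3). Hence $F(M',S')\to F(M,S)$ is a trivial fibration.

Iterating gives a chain of reduced presentations $(M^k,S^k)$ with injective transition maps. Let $(M^\infty,S^\infty)$ be its union. Any $a\colon P\to M^\infty$ factors through some $M^k$, and then $(\varphi,a)$ occurs in $S^{k+1}$. So every pair $(\varphi,a)$ occurs exactly once in $S^\infty$. Thus $S^\infty$ is the graph of an $(n+1)$-algebra structure on $M^\infty$, and this algebra is $L(M,S)$. By part (1) we have $F_{n+1}M^\infty=\lim_kF(M^k,S^k)$, which proves part (4).

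\medskip
\noindent For parts (2) and (3), let $(N_i)$ be a family of $(n+1)$-algebras. Let $M$ be their coproduct in $\A_n$, with coprojections $j_i$. Let $S$ consist of the triples $(\varphi,j_ia,j_i\varphi(a))$ for $a\colon P\to N_i$. Then $L(M,S)$ is their coproduct in $\A_{n+1}$. Since $P$ is non-empty, part (2) for $n$ shows that $j_ia=j_{i'}a'$ only if $i=i'$ and $a=a'$. So $(M,S)$ is reduced, and part (2) for $n+1$ follows from the injectivity of $\eta$. Moreover, $F(M,S)\to\prod_iF_{n+1}N_i$ is a pullback of the trivial fibration $F_nM\to\prod_iF_nN_i$. Together with part (4), this gives part (3) for $n+1$.

\medskip
\noindent For part (5), let $N$ be an $(n+1)$-algebra. Consider the finite presentations $(M,S)$ equipped with a homomorphism $L(M,S)\to N$. A morphism between two of these is a homomorphism $M\to M'$ over $N$ which carries $S$ into $S'$. This category is filtered. The colimit of the $M$ is the underlying $n$-algebra of $N$, and each triple $(\varphi,a,\varphi(a))$ in $N$ comes from some $S$. Hence $N$ is the colimit of the $L(M,S)$.

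If $N$ is non-empty and finitely presentable, it is therefore a retract of some $L(M,S)$ with $(M,S)$ finite. Here $M$ is non-empty, since otherwise $L(M,S)$ would be empty. If $S$ contains distinct triples $(\varphi,a,b)$ and $(\varphi,a,b')$, replace $M$ by the coequaliser of $b$ and $b'$, and replace $S$ by its image. This does not change $L(M,S)$, and it decreases the size of $S$. So we may assume that $(M,S)$ is reduced. By part (5) for $n$ and Lemma \ref{birepresentables}, the finite iso-inserter $F(M,S)$ is birepresentable. Then so is $F_{n+1}L(M,S)$ by part (4), and so is its retract $F_{n+1}N$.
\end{proof}

\subsection{The $2$-category of finite algebras}\label{Subsection finite algebras}

\begin{lemma}\label{omega algebras}
\hspace{1mm}
\begin{enumerate}
\item The forgetful functor $\A_\omega\to\A_n$ has a left adjoint $L_n$. For each $n$-algebra $Q$, the restriction map $\rho_Q\colon F_\omega L_nQ\to F_nQ$ is a trivial fibration.
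\item Let $\C\subseteq\A_\omega$ be the full subcategory of algebras isomorphic to some $L_nQ$ with $Q$ non-empty and finitely presentable. Then $\C$ is essentially small, and it has non-empty finite colimits which are also colimits in $\A_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), put $Q_n=Q$ and $Q_{m+1}=L(Q_m,\varnothing)$. By Proposition \ref{presentations} part (4), the maps $Q_m\to Q_{m+1}$ are injective and the maps $F_{m+1}Q_{m+1}\to F_mQ_m$ are trivial fibrations. The union of the $Q_m$ is a $k$-algebra for every $k$, and it has the universal property of $L_nQ$. By Proposition \ref{presentations} part (1),
\[F_\omega L_nQ=\lim_k\lim_{m\geq k}F_kQ_m=\lim_mF_mQ_m,\]
so $\rho_Q$ is a trivial fibration.

For part (2), note that $L_nQ=L_mQ_m$ for $m\geq n$, and that $Q_m$ is finitely presentable if $Q$ is. So any two objects of $\C$ can be written as $L_nP$ and $L_nQ$ for a common $n$, and their coproduct is $L_n(P+Q)$. A parallel pair $L_nP\rightrightarrows L_nQ$ corresponds to a pair of homomorphisms $P\rightrightarrows\bigcup_mQ_m$, which factor through some $Q_m$. The pair is thus the image under $L_m$ of a pair $P_m\rightrightarrows Q_m$. The coequaliser of the latter is non-empty and finitely presentable, and is preserved by $L_m$.
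\end{proof}

\begin{theorem}\label{conical theorem}
Every small bicategory with finite bilimits is biequivalent to a small $2$-category with all non-empty finite conical limits.
\end{theorem}

\begin{proof}
We may assume that the bicategory is a $2$-category $\B$. Let $\K$ be the $2$-category whose underlying category is a skeleton of $\C^\op$, and whose $2$-cells $u\Rightarrow v$ are the modifications $F_\omega u\Rightarrow F_\omega v$. By Lemma \ref{omega algebras} part (1) and Proposition \ref{presentations} part (5), $F_\omega$ is a $2$-functor $\K\to\widehat{\B}$. It is locally fully faithful by construction. It is surjective on objects up to equivalence, because $F_0Q=\B(-,b)$ when $Q$ consists of a single element of $Q_b$.

To see that it is locally essentially surjective, let $g\colon F_\omega N\to F_\omega N'$ be pseudonatural. Write $N=L_nP$ and $N'=L_nQ$, where $P$ and $Q$ are among the chosen representatives. Since $\rho_P$ is an equivalence in $\Ps(\B)$, there is a pseudonatural $f\colon F_nP\to F_nQ$ with $f\rho_P\cong\rho_Qg$. Then $\varphi=(P,Q,f)$ is an operation of level $n$. Let $a\colon P\to N$ be the unit, and let $u\colon N'\to N$ be the homomorphism extending $\varphi(a)\colon Q\to N$. The isomorphisms $\theta_{\varphi,a}$ form an invertible modification $f\rho_P\cong\rho_Q\circ F_\omega u$. As $\rho_Q$ is an equivalence, we obtain $g\cong F_\omega u$. So $\K$ is biequivalent to $\widehat{\B}$, and hence to $\B$.

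Finally, let $(N_j)$ be a non-empty finite diagram in $\K$. By Lemma \ref{omega algebras} part (2) it has a limit $N$ in the underlying category, given by a colimit of $\omega$-algebras. So $\K(Z,N)\to\lim_j\K(Z,N_j)$ is bijective on objects for all $Z$. A morphism in its codomain is a modification between two maps $F_\omega Z\to\lim_jF_\omega N_j$. By Lemma \ref{fully faithful}, it lifts uniquely to a modification between the corresponding maps into $F_\omega N$. Hence $N$ is a limit in the $2$-category $\K$.
\end{proof}

\begin{remark}
The empty algebra would provide a terminal object. It was excluded because maps out of a terminal object require constants, that is, operations with $P$ empty. Constants destroy the disjointness in Proposition \ref{presentations} part (2). Theorem \ref{terminal obstruction} will show that no other construction can avoid this defect.
\end{remark}

\section{Strictifying Ore limits together with flexible ones}\label{Section Ore}

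\noindent Subsection \ref{Subsection Ore categories} reduces limits over finite Ore categories to idempotents and finite group actions. Subsection \ref{Subsection coordinates} then modifies Power's model so that both of these have limits.

\subsection{Finite Ore categories}\label{Subsection Ore categories}

\begin{lemma}\label{Ore reduction}
Let $\K$ be a $2$-category with finite products, splittings of idempotents, and limits of actions of finite groups. Then $\K$ has limits over every finite Ore category $\J$.
\end{lemma}

\begin{proof}
Using products, we may assume that $\J$ is connected and non-empty. The Ore condition says that any two non-empty sieves on an object intersect. So each object $j$ has a least non-empty sieve $R_j$.

For $u\colon j\to j'$ we claim that $uR_j=R_{j'}$. Indeed, $uR_j$ is a non-empty sieve, so it contains $R_{j'}$. Then $\{r\in R_j:ur\in R_{j'}\}$ is a non-empty sieve, so it is all of $R_j$. It follows that the set of domains of arrows in $R_j$ does not depend on $j$. Let $i$ belong to this set, so that $i$ has an arrow to every object.

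The endomorphisms of $i$ lying in $R_i$ form a non-empty finite semigroup, which contains an idempotent $e$. Put $G=e\J(i,i)e$. Let $u,v\colon i\to j$ satisfy $ue=u$ and $ve=v$. Then $v\in R_j=uR_i$, say $v=ur$, and so $v=u(ere)$ with $ere\in G$. Taking $u\in G$ and $v=e$ shows that $G$ is a group with unit $e$.

Now let $D\colon\J\to\Cat$ be a diagram, and let $x$ be an object or morphism of $Di$ fixed by $G$. For $u\colon i\to j$, the element $D(u)x=D(ue)x$ does not depend on $u$, by the previous paragraph. So $x$ extends uniquely to a compatible family. Conversely, the component at $i$ of a compatible family is fixed by $G$. The limit of a diagram $D\colon\J\to\K$ is therefore obtained by splitting $De$ and taking the limit of the induced action of $G$.
\end{proof}

\subsection{Objects with coordinates}\label{Subsection coordinates}

In this subsection $\B$ is a small $2$-category with finite flexible limits.

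\begin{definition}\label{coordinates}
An \emph{object with coordinates} $(X,p)$ is an object $X\in\B$ with a finite family $(p_i\colon X\to A_i)_{i\in I}$ such that $p\colon X\to\prod_iA_i$ is a discrete isofibration.

Let $(Y,q)$ be another, with index set $J$. A $1$-cell $f$ with domain $Y$ \emph{depends only on} $S\subseteq J$ if the following holds for every invertible $2$-cell $\beta$ between $1$-cells into $Y$: if $q_j\beta$ is an identity for all $j\in S$, then $f\beta$ is an identity.

A \emph{morphism} $(Y,q)\to(X,p)$ is a $1$-cell $h\colon Y\to X$ with an $I\times J$ matrix $\mathsf M$ of natural numbers, such that one of the following holds for each $i\in I$.
\begin{itemize}
\item Row $i$ is the unit vector at some $j$, and $p_ih=q_j$.
\item Row $i$ has only even entries, and $p_ih$ depends only on the support of row $i$.
\end{itemize}
A \emph{$2$-cell} $(h,\mathsf M)\Rightarrow(h',\mathsf M')$ is a $2$-cell $h\Rightarrow h'$ in $\B$.
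\end{definition}

\noindent In both cases, $p_ih$ depends only on the support of row $i$.

\begin{lemma}\label{coordinates biequivalence}
With composition $(h,\mathsf M)(h',\mathsf M')=(hh',\mathsf M\mathsf M')$, these data form a $2$-category $\K$. The forgetful $2$-functor $\K\to\B$ is a biequivalence.
\end{lemma}

\begin{proof}
Suppose that row $i$ of $\mathsf M$ is the unit vector at $j$. Then row $i$ of $\mathsf M\mathsf M'$ is row $j$ of $\mathsf M'$, and $p_ihh'=q_jh'$, so the required condition is inherited from $(h',\mathsf M')$. Suppose instead that row $i$ of $\mathsf M$ is even, with support $S$. Then row $i$ of $\mathsf M\mathsf M'$ is even, and its support is the union of the supports of the rows $j\in S$ of $\mathsf M'$. If the coordinates in this union send $\beta$ to identities, then $q_jh'\beta$ is an identity for all $j\in S$, and so $p_ihh'\beta$ is an identity. Thus composition is well defined, and the axioms for a $2$-category are inherited.

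The forgetful $2$-functor is locally fully faithful. It is surjective on objects, since $1_X$ is a coordinate for $X$. Every $1$-cell out of $Y$ depends only on $J$, because $q$ is a discrete isofibration. So every $h\colon Y\to X$ becomes a morphism when paired with the matrix all of whose entries are $2$.
\end{proof}

\begin{proposition}\label{coordinates limits}
The $2$-category $\K$ has
\begin{enumerate}
\item finite products, inserters and equifiers,
\item splittings of idempotents,
\item limits of actions of finite groups.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), the terminal object is $1$ with no coordinates. A binary product is the product in $\B$, with the disjoint union of the two families of coordinates. A morphism into it is a pair of morphisms, with one matrix written above the other. Next let $m\colon X'\to X$ be a discrete isofibration. Then $(X',pm)$ is an object with coordinates, and $m$ with the identity matrix is a morphism to $(X,p)$. A pair $(h,\mathsf M)$ is a morphism into $(X',pm)$ precisely when $(mh,\mathsf M)$ is a morphism into $(X,p)$. Taking $m$ to be the projection from an inserter or equifier in $\B$ therefore gives the inserter or equifier in $\K$.

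\medskip
\noindent For part (2), let $(e,\mathsf E)$ be an idempotent on $(X,p)$. Let $U\subseteq I$ be the set of those $j$ for which row $j$ of $\mathsf E$ is the unit vector at $j$. Thus $p_je=p_j$ for $j\in U$. We claim that every row of $\mathsf E$ is supported in $U$. If row $i$ is the unit vector at $j$, then $\mathsf E^2=\mathsf E$ shows that row $j$ equals row $i$, so $j\in U$. Hence all entries in the columns outside $U$ are even. For $k\notin U$ we have
\[\mathsf E_{ik}=\sum_{j\notin U}\mathsf E_{ij}\mathsf E_{jk}.\]
So if all entries in the columns outside $U$ are divisible by $2^r$, then they are divisible by $2^{2r}$. They are therefore zero, as claimed. In particular, each $p_ie$ depends only on $U$.

Split $e$ in $\B$ as $e=mr$ with $m\colon X'\to X$ and $rm=1$. We show that the $p_jm$ for $j\in U$ are coordinates for $X'$. Let $\beta$ be invertible, with $p_jm\beta$ an identity for all $j\in U$. Then $p_im\beta=p_iem\beta$ is an identity for all $i\in I$. So $m\beta$ is an identity, and hence so is $\beta=rm\beta$. Now suppose given $y\colon Z\to X'$ and isomorphisms $\gamma_j$ with domain $p_jmy$, for $j\in U$. Extend this family by identities, and lift it through $p$ to an isomorphism $\beta$ with domain $my$. Then $r\beta$ has domain $y$, and $p_jmr\beta=p_je\beta=\gamma_j$ for $j\in U$, as required.

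Let $\mathsf E'$ be the $I\times U$ part of $\mathsf E$, and let $\mathsf R$ be its $U\times I$ part. The equations $p_im=p_iem$ show that $(m,\mathsf E')$ is a morphism. The equations $p_jmr=p_j$ for $j\in U$ show that $(r,\mathsf R)$ is a morphism. Since $\mathsf R\mathsf E'=1$ and $\mathsf E'\mathsf R=\mathsf E$, these two morphisms split $(e,\mathsf E)$.

\medskip
\noindent For part (3), let a finite group $G$ act on $(X,p)$ by morphisms $(h_g,\mathsf M_g)$. A matrix of natural numbers with an inverse of the same kind is a permutation matrix. So $G$ permutes $I$, and each $h_g$ permutes the coordinates $p_i$ accordingly. Let $O$ be the set of orbits, and write $A_o$ for the common codomain of the coordinates in $o\in O$.

By Lemma \ref{isofibrations} part (2), we may pull $p$ back along the diagonal $\prod_{o}A_o\to\prod_iA_i$. This gives $k\colon X_1\to X$ and a discrete isofibration $X_1\to\prod_oA_o$. We have $ph_gk=pk$ for each $g$. By repeated use of Lemma \ref{isofibrations} part (3), the joint equaliser $X^G\to X_1$ of the pairs $(h_gk,k)$ exists and is a discrete isofibration. Any $1$-cell or $2$-cell into $X$ which is fixed by $G$ has coordinates that are constant on orbits, so it factors uniquely through $X_1$. Hence $X^G$ is the limit of the action in $\B$, and it has coordinates indexed by $O$.

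A morphism $(h,\mathsf M)$ into $(X,p)$ is fixed by $G$ precisely when $h$ factors through $X^G$ and the rows of $\mathsf M$ are constant on orbits. Keeping one row for each orbit identifies such morphisms with morphisms into $X^G$ in $\K$. This identification is given by composition with the inclusion of $X^G$, paired with the matrix whose row $i$ is the unit vector at the orbit of $i$. The universal property for $2$-cells is the one in $\B$.
\end{proof}

\noindent For a weight $W\colon\A\to\Cat$, let $\mathrm{el}(W)$ be the category of elements of the underlying set-valued functor. Its objects are pairs $(a,w)$ with $w$ an object of $Wa$, and its arrows are $1$-cells of $\A$ carrying one chosen object to the other. Power and Robinson \cite{PowerRobinson} showed that $W$-limits can be built from products, inserters and equifiers exactly when each component of $\mathrm{el}(W)$ has an initial object. The Ore condition is a weakening of this.

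\begin{theorem}\label{Ore theorem}
Every small bicategory with finite bilimits is biequivalent to a small $2$-category which has
\begin{enumerate}
\item finite flexible limits,
\item conical limits over all finite Ore categories, and
\item limits for all finite weights $W$ such that $\mathrm{el}(W)$ is Ore.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{quoted} part (4), we may start from a $2$-category $\B$ with finite flexible limits. The $2$-category $\K$ of Lemma \ref{coordinates biequivalence} satisfies (1) and (2), by Proposition \ref{coordinates limits} and Lemma \ref{Ore reduction}. For part (3), a $W$-weighted cone consists of a conical cone over $\mathrm{el}(W)$ and a $2$-cell between its legs for each morphism of each $Wa$. These are subject to finitely many equations between $2$-cells. So the $W$-limit is obtained from the limit over $\mathrm{el}(W)$ by finitely many inserters and equifiers.
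\end{proof}

\section{Counterexamples and the classification}\label{Section counterexamples}

\noindent Subsections \ref{Subsection terminal} and \ref{Subsection cotensor} show that Theorem \ref{conical theorem} cannot be extended to include a terminal object or cotensors. The first of these arguments is elementary and may be known to experts. Subsection \ref{Subsection classification} deduces the classification.

Both examples are locally groupoidal. Throughout, $C_2=\{1,\tau\}$ is the group of order two and $BC_2$ is the corresponding one-object groupoid. We repeatedly use the following observation. A natural automorphism of a functor into $BC_2$ is the same as a $C_2$-valued function on objects which is constant on connected components.

\subsection{The obstruction from terminal objects}\label{Subsection terminal}

Let $\Sp$ be the $2$-category of groupoids $X$ with two chosen objects $x_0,x_1$. A $1$-cell to $(Y,y_0,y_1)$ is a functor $f$ with isomorphisms $\sigma_i\colon fx_i\cong y_i$. A $2$-cell is a natural isomorphism commuting with the $\sigma_i$. As a pseudo-coslice of $\Gpd$, this has all small bicolimits, and the countable groupoids are closed under the finite ones. Let $\B_1$ be the opposite of a small full sub-$2$-category representing the countable objects of $\Sp$. It has finite bilimits.

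\begin{theorem}\label{terminal obstruction}
No $2$-category biequivalent to $\B_1$ has both a terminal object and equalisers.
\end{theorem}

\begin{proof}
The discrete groupoid $I=\{0,1\}$ is bi-initial in $\Sp$. Let $A$ be the discrete groupoid $\{0,1,*\}$, with chosen objects $0$ and $1$. Then $\Sp(A,X)\simeq X$ by evaluation at $*$. For $i=0,1$ let $c_i\colon A\to I$ send $*$ to $i$.

Suppose that $\K\simeq\B_1$ has a terminal object and equalisers. The $c_i$ correspond to two $1$-cells out of the terminal object of $\K$. If $E$ is their equaliser, then each $\K(Y,E)$ is a subcategory of the terminal category. So $E$ corresponds to an object $(X,x_0,x_1)$ of $\Sp$ with two properties. First, $x_0\cong x_1$. Second, any two $1$-cells from $X$ to a countable object of $\Sp$ are isomorphic.

Consider the trivial functor $X\to BC_2$, equipped first with $(\sigma_0,\sigma_1)=(1,1)$ and then with $(\sigma_0,\sigma_1)=(1,\tau)$. An isomorphism between these $1$-cells is a natural automorphism of the trivial functor with component $1$ at $x_0$ and component $\tau$ at $x_1$. This is impossible, since $x_0\cong x_1$.
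\end{proof}

\subsection{The obstruction from cotensors}\label{Subsection cotensor}

For a groupoid $X$, let $\Lambda X$ be the groupoid of pairs $(x,\omega)$ with $\omega$ an automorphism of $x$. Its morphisms are the morphisms of $X$ which conjugate one automorphism to the other. Let $\G$ be the following $2$-category.
\begin{itemize}
\item An object is a triple $\mathbb X=(X,C,s)$ of groupoids $X$ and $C$ and a functor $s\colon\Lambda X\to C$.
\item A $1$-cell to $(X',C',s')$ consists of functors $f\colon X\to X'$ and $g\colon C\to C'$ and a natural isomorphism $\sigma\colon s'\circ\Lambda f\cong g\circ s$.
\item A $2$-cell is a pair of natural isomorphisms commuting with the $\sigma$.
\end{itemize}
The hom-groupoid $\G(\mathbb X,\mathbb X')$ is the bipullback of $\Gpd(X,X')$ and $\Gpd(C,C')$ over $\Gpd(\Lambda X,C')$. It follows that $\G$ has all small bicolimits. Indeed, the bicolimit of a diagram $(X_j,C_j,s_j)$ has first component $X=\operatorname{bicolim}X_j$, and its second component is the bipushout of
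\[\Lambda X\longleftarrow\operatorname{bicolim}\Lambda X_j\longrightarrow\operatorname{bicolim}C_j.\]
Triples of countable groupoids are closed under finite bicolimits. Let $\B_2$ be the opposite of a small full sub-$2$-category representing these triples. It has finite bilimits.

\begin{theorem}\label{cotensor obstruction}
No $2$-category biequivalent to $\B_2$ has binary products, inserters and kernel pairs. In particular, none has binary products, equalisers and cotensors with $\two$.
\end{theorem}

\begin{proof}
The second statement follows from the first, since the limits listed there give inserters and kernel pairs. Suppose that $\K\simeq\B_2$ has the limits in the first statement. We make $s$ strict, form a kernel pair, and then show that its universal element has contradictory properties.

\medskip
\noindent \emph{Making $s$ strict.} The $2$-functors sending $(X,C,s)$ to $X$ and to $C$ are birepresented in $\G$ by $(1,1,1)$ and by $(\varnothing,1,!)$ respectively. Let $\widehat X$ and $\widehat C$ be corresponding objects of $\K$. If $Y\in\K$ corresponds to $(X_Y,C_Y,s_Y)$, then $\K(Y,\widehat X)\simeq X_Y$ and $\K(Y,\widehat C)\simeq C_Y$, pseudonaturally in $Y$. Let $\widehat A$ be the inserter of the pair $(1_{\widehat X},1_{\widehat X})$. All $2$-cells of $\K$ are invertible, so $\K(Y,\widehat A)\cong\Lambda\K(Y,\widehat X)$. By the Yoneda lemma, the functors $s_Y$ are induced up to isomorphism by a $1$-cell $\widehat s\colon\widehat A\to\widehat C$. Hence the $2$-functor
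\[\Psi\colon\K^\op\to\G,\qquad\Psi Y=\bigl(\K(Y,\widehat X),\ \K(Y,\widehat C),\ \widehat s\circ-\bigr),\]
is equivalent to the given embedding. So $\Psi$ is an equivalence on hom-categories, and every countable triple is equivalent to some $\Psi Y$. The $1$-cells in the image of $\Psi$ have $\sigma$ an identity.

\medskip
\noindent \emph{A kernel pair.} For $\mathbb X=(X,C,s)$, let $T\mathbb X$ be the groupoid of tuples
\[(x,\omega_1,\omega_2;\ x',\omega_1',\omega_2';\ \theta_1,\theta_2),\]
where $\omega_i$ is an automorphism of $x$, $\omega_i'$ is an automorphism of $x'$, and $\theta_i\colon s(x,\omega_i)\cong s(x',\omega_i')$. A morphism of tuples is a pair $(\gamma,\gamma')$ of morphisms of $X$ which conjugate the $\omega_i$ and the $\omega_i'$, and whose images under $s$ commute with the $\theta_i$. This defines a $2$-functor $T\colon\G\to\Gpd$. A $1$-cell $(f,g,\sigma)$ acts by $f$ on the first six entries, and by
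\begin{equation}\label{action on tuples}
\theta_i\longmapsto\sigma_{(x',\omega_i')}^{-1}\circ g\theta_i\circ\sigma_{(x,\omega_i)}
\end{equation}
on the last two. We call a tuple
\begin{itemize}
\item \emph{strict} if $\theta_1$ and $\theta_2$ are identities,
\item \emph{diagonal} if it is strict, $x=x'$, and $\omega_i=\omega_i'$ for $i=1,2$,
\item \emph{bad} if $\omega_1=\omega_2$ and $\omega_1'=\omega_2'$, but $\theta_1\neq\theta_2$.
\end{itemize}
All $1$-cells of $\G$ preserve diagonal tuples. Isomorphisms of tuples and equivalences in $\G$ preserve bad tuples. No strict tuple is bad.

A second inserter gives an object $\widehat A_2$ of $\K$ representing triples $(x,\omega_1,\omega_2)$. Let $H$ be the kernel pair of the $1$-cell $\widehat A_2\to\widehat C\times\widehat C$ with components $\widehat s(x,\omega_1)$ and $\widehat s(x,\omega_2)$. Then $\K(Y,H)$ is the full subgroupoid of $T\Psi Y$ on the strict tuples. Write $\Psi H=(X,C,s)$, and let
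\[t=(x,\omega_1,\omega_2;\ x',\omega_1',\omega_2';\ 1,1)\in T\Psi H\]
be the tuple corresponding to $1_H$. For a countable triple $\mathbb Y$, consider the functor
\[\mathrm{ev}\colon\G(\Psi H,\mathbb Y)\to T\mathbb Y,\qquad m\mapsto T(m)(t).\]
If we replace $\mathbb Y$ by an equivalent $\Psi Y$, then $\mathrm{ev}$ becomes equivalent to the inclusion of the strict tuples. Therefore
\begin{enumerate}
\item $\mathrm{ev}$ is fully faithful,
\item every diagonal tuple is isomorphic to one in the image of $\mathrm{ev}$, and
\item no tuple in the image of $\mathrm{ev}$ is bad.
\end{enumerate}

\medskip
\noindent \emph{The contradiction.} First take $\mathbb Y=(BC_2,1,!)$ and the diagonal tuple $d=(*,1,\tau;\,*,1,\tau;\,1,1)$. No other tuple is isomorphic to $d$, so by (2) there is a $1$-cell $m=(f,g,\sigma)$ with $\mathrm{ev}(m)=d$. Since $f\omega_1'=1$ and $f\omega_2'=\tau$, the objects $(x',\omega_1')$ and $(x',\omega_2')$ of $\Lambda X$ are not isomorphic. The pair $(1,\tau)$ is an automorphism of $d$. By (1), there is a natural automorphism of $f$ with component $1$ at $x$ and component $\tau$ at $x'$. So $x$ and $x'$ are not isomorphic in $X$. It follows that the component $\Omega$ of $\Lambda X$ containing $(x',\omega_2')$ contains none of $(x',\omega_1')$, $(x,\omega_1)$ and $(x,\omega_2)$.

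Now take $\mathbb Y=(1,BC_2,s')$, where $s'$ is the unique functor $1\to BC_2$. Define $m=(f,g,\sigma)\colon\Psi H\to\mathbb Y$ by letting $f$ and $g$ be trivial, and letting $\sigma$ be $\tau$ on $\Omega$ and $1$ elsewhere. In $\mathrm{ev}(m)$ all four automorphisms are identities, while \eqref{action on tuples} gives $\theta_1=1$ and $\theta_2=\tau$. This tuple is bad, contradicting (3).
\end{proof}

\begin{remark}\label{complete examples}
Countability was used only to make $\B_1$ and $\B_2$ small. The same proofs apply to $\Sp^\op$ and $\G^\op$ themselves. These have all small bilimits, as shown above. They also have all small bicolimits, because bilimits in $\Sp$ and $\G$ are computed on the underlying groupoids. So the two obstructions persist for bicategories which are complete and cocomplete.
\end{remark}

\subsection{The classification}\label{Subsection classification}

It remains to see that any shape which is not Ore is as strong as the shape for equalisers.

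\begin{lemma}\label{non-Ore}
Let $\J$ be a finite category which is not Ore, and let $\K$ be a $2$-category with binary products and limits over $\J$. Then the equaliser in $[\K^\op,\Cat]$ of any pair $f,g\colon X\to Y$ in $\K$ is a retract of a representable.
\end{lemma}

\begin{proof}
Some representable $R=\J(-,l)$ has disjoint non-empty sieves $E$ and $E'$. Let $V$ be the set-valued presheaf obtained by gluing two copies of $R$ along $E'$. Its category of elements is connected. The two copies of $E$ give injective maps $\iota_0,\iota_1\colon E\to V$ with disjoint images.

For $j\in\J$ and $Z\in\K$, consider families of objects, or of morphisms,
\[x_*\in\K(Z,X),\qquad x_e\in\K(Z,X)\quad(e\in Ej),\qquad y_v\in\K(Z,Y)\quad(v\in Vj),\]
which satisfy $y_{\iota_0e}=fx_e$ and $y_{\iota_1e}=gx_e$ for all $e$. Such a family is freely determined by $x_*$, the $x_e$, and the $y_v$ with $v$ outside the images of $\iota_0$ and $\iota_1$. So these families are represented by a non-empty finite product $Dj$ of copies of $X$ and $Y$. Reindexing makes $D$ a functor $\J\to\K$. Let $N$ be its limit.

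In a compatible family all the $y_v$ are equal, because $V$ is connected. Fix an element $e$ of $E$. Then $fx_e=y_{\iota_0e}=y_{\iota_1e}=gx_e$, so $x_e$ defines a $2$-natural map from $\K(-,N)$ to the equaliser of $f$ and $g$. It has a section, which sends $x$ to the family in which $x_*$ and all the $x_e$ equal $x$ and all the $y_v$ equal $fx$.
\end{proof}

\begin{theorem}\label{classification}
Let $\Phi$ be a class of finite categories containing the discrete category with two objects.
\begin{enumerate}
\item Conical limits with shapes in $\Phi$ are strictifiable if and only if all members of $\Phi$ are non-empty or all members of $\Phi$ are Ore.
\item The following are equivalent.
\begin{enumerate}
\item These limits are strictifiable together with cotensors with $\two$.
\item These limits are strictifiable together with all finite flexible limits.
\item All members of $\Phi$ are Ore.
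\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{conical theorem} and \ref{Ore theorem} give the sufficiency in part (1) and the implication from (c) to (b). Since cotensors with $\two$ are finite flexible limits, (b) implies (a).

For the remaining implications, suppose that some member of $\Phi$ is not Ore. Let $\K$ be a $2$-category with finite bilimits and with limits of all shapes in $\Phi$. By Lemmas \ref{non-Ore} and \ref{Cauchy}, the $2$-category $\overline{\K}$ is biequivalent to $\K$ and has binary products and equalisers. If $\Phi$ contains the empty category, then $\overline{\K}$ has a terminal object, so $\K$ is not biequivalent to $\B_1$ by Theorem \ref{terminal obstruction}. This proves the necessity in part (1). If $\K$ has cotensors with $\two$, then so does $\overline{\K}$, and $\K$ is not biequivalent to $\B_2$ by Theorem \ref{cotensor obstruction}. So (a) implies (c).
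\end{proof}

\begin{corollary}\label{Power sharp}
Limits over a finite category $\J$ can be added to the conclusion of Power's theorem if and only if $\J$ is Ore. In particular, the class of all finite weights is not strictifiable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{classification} part (2) to the class consisting of $\J$ and the discrete category with two objects.
\end{proof}

\section{Examples}

\subsection{Bicategories and shapes}

\begin{example}
The $2$-category of monoidal categories and strong monoidal functors has flexible limits but not equalisers \cite{BKPS, Bourke}. By Theorem \ref{conical theorem}, applied in a larger universe, it is nevertheless biequivalent to a $2$-category with strict equalisers, pullbacks and binary products. The same holds for categories with finite limits and functors preserving them. It also holds for any locally groupoidal bicategory with a bi-terminal object and bipullbacks, such as that of algebraic stacks over a fixed base. By Lemma \ref{fully faithful}, each of these strict limits maps fully faithfully to the corresponding bilimit.
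\end{example}

\begin{example}
Finite groups and finite commutative monoids are Ore. So Theorem \ref{Ore theorem} provides strict fixed points for their actions, alongside all finite flexible limits. These limits are not flexible in general. For the trivial action of $C_2$ on a category $X$, the limit is $X$, while the bilimit is the category of objects of $X$ equipped with an involution.
\end{example}

\begin{example}
The table summarises our results for the usual generators of finite limits. Binary products are included in every row.
\begin{center}
\begin{tabular}{ccc|l}
terminal object & cotensors with $\two$ & equalisers & strictifiable \\ \hline
yes & yes & no & yes, by \cite{Power} \\
no & no & yes & yes, by Theorem \ref{conical theorem} \\
yes & no & yes & no, by Theorem \ref{terminal obstruction} \\
no & yes & yes & no, by Theorem \ref{cotensor obstruction}
\end{tabular}
\end{center}
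\end{example}

\section{Conclusions and future directions}

\noindent Among classes of finite conical limits containing binary products, exactly two are maximal among the strictifiable ones. One consists of the non-empty shapes, and the other consists of the Ore shapes. Only the second can be combined with cotensors, and it can then be combined with all finite flexible limits.

\medskip
\noindent Two questions are not settled here. The first is to decide which finite weights, not necessarily conical, can be added to the flexible ones. Theorem \ref{Ore theorem} part (3) gives a sufficient condition, and Corollary \ref{Power sharp} shows that it is necessary for conical limits. Theorem \ref{cotensor obstruction} also excludes kernel pairs. The second is to characterise intrinsically the individual bicategories which are biequivalent to finitely complete $2$-categories. The proofs in Section \ref{Section counterexamples} give necessary conditions for this, but we do not know whether these can be completed to a characterisation.

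\end{document}
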